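\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\YY}{\mathcal Y}
\newcommand{\PP}{\mathfrak P}
\newcommand{\DD}{\mathfrak D}

\begin{document}

\begin{center}
{\LARGE Stable ideals of Hilbert quasi-modular\\[4pt]
forms and Cramer's rule.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{15pt}

\noindent{\footnotesize {\bf Abstract.} Pellarin proved that if a
differentially stable prime ideal of Hilbert quasi-modular forms for
$\QQ(\sqrt5)$ contains a non-zero modular form, then it contains Gundlach's
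form $\chi_{15}$. We obtain this from one application of Cramer's rule,
without any explicit differential equation, by an argument valid over every
totally real field. A separate argument, with a Wronskian, shows that every
non-zero stable ideal contains a non-zero modular form.}

\section{Introduction.}

Given a commutative ring with a family of derivations, call an ideal
{\em stable} when each of the derivations maps it into itself.

\medskip

\noindent{\bf Definition} (after \cite{Pe}). The ring has the {\em Ramanujan
property} when its non-zero stable prime ideals have a non-zero element in
common.

\medskip

The model is $\CC[E_2,E_4,E_6]$ with the derivation $q\,d/dq$, where the
common element is the discriminant \cite{PeB}. A property of this kind
underlies Nesterenko's multiplicity estimate, and hence the algebraic
independence of $\pi$, $e^\pi$ and $\Gamma(1/4)$ \cite{Ne}.

Throughout, $K$ is a totally real field of degree $n>1$. We write $\YY(K)$
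for the ring of Hilbert quasi-modular forms for $\Gamma=\SL_2(\OO_K)$, with
the derivations $D_i=(2\pi{\rm i})^{-1}\partial/\partial z_i$. Fix
algebraically independent modular forms $x_0,\ldots,x_n$ of parallel weights
$k_0,\ldots,k_n$, and put
\[
\kappa=\det\Omega,\qquad
\Omega=\begin{pmatrix}
k_0x_0&\cdots&k_nx_n\\
D_1x_0&\cdots&D_1x_n\\
\vdots&&\vdots\\
D_nx_0&\cdots&D_nx_n
\end{pmatrix}.
\]
Our main purpose is to give a short proof of the following statement.

\begin{Theorem}\label{main}
The determinant $\kappa$ is a non-zero Hilbert modular form. It belongs to
every stable prime ideal of $\YY(K)$ that contains a non-zero Hilbert modular
form, of parallel weight or not.
\end{Theorem}

For $K=\QQ(\sqrt5)$ and Gundlach's forms
$(x_0,x_1,x_2)=(\varphi_2,\chi_5,\chi_6)$, this is Pellarin's theorem
\cite[Th\'eor\`eme 3]{Pe}, with the same $\kappa$ up to a constant factor.
His proof goes through six auxiliary derivations of the ring of modular
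forms. It distinguishes three kinds of prime ideals, and uses nine
differential relations and several resultants obtained by computer.

The tool we use is the classical descent behind the Jacobian criterion:
differentiate a relation of least degree. It is already present in \cite{Pe},
where Lemme 3 applies it to $2\times2$ minors of the auxiliary derivations,
and Lemme 7 notes that trilinear brackets act as $\chi_{15}$ times a partial
derivative. The simplification is to apply it directly to $\Omega$, after
which no other case is left. For determinants such as $\kappa$, see
\cite{PeH} and \cite{AI}.

Pellarin suggested that $\YY(\QQ(\sqrt5))$ should have the Ramanujan
property. We prove this as well, and recover his Th\'eor\`eme 2.

\begin{Theorem}\label{full}
Every non-zero stable prime ideal of $\YY(K)$ contains $\kappa$.
\end{Theorem}

\begin{Theorem}\label{principal}
The only stable principal ideals of $\YY(K)$ are $(0)$ and $(1)$.
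\end{Theorem}

Theorem \ref{full} has a geometric counterpart due to Fonseca
\cite[\S15]{Fo}. He proves that the leaves of the higher Ramanujan foliation,
on a moduli space of framed abelian varieties, are Zariski dense, and he
states the Hilbert--Blumenthal analogue. Our proof does not use that theory.

\subsection{Plan of the article.}

Section \ref{quasi} contains the definitions and the whole proof of Theorem
\ref{main}. What follows consists of two independent complements. Section
\ref{modular} shows that the same descent proves, without a computer,
Pellarin's theorems on the auxiliary derivations. Section \ref{precise} proves
Theorems \ref{full} and \ref{principal}, using a routine lemma placed in the
appendix. We do not return to the explicit list of stable ideals in
\cite[Proposition 4]{Pe}.

\section{Quasi-modular forms.}\label{quasi}

Let $\HH$ be the upper half-plane. For $z\in\HH^n$ and $\gamma\in\Gamma$ with
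bottom row $(c,d)$, put
\[
J_\gamma(z)=(c_iz_i+d_i)_{1\le i\le n},\qquad
L_\gamma(z)=\Big(\frac{c_i}{c_iz_i+d_i}\Big)_{1\le i\le n},
\]
where $c_i,d_i$ are the real conjugates of $c,d$. We use multi-index notation,
and $2_i$ denotes twice the $i$-th basis vector of $\ZZ^n$.

\medskip

\noindent{\bf Definition} (after \cite{Pe}). A holomorphic function $F$ on
$\HH^n$ is {\em quasi-modular of weight} $r\in\ZZ^n$ if there are holomorphic
functions $F_s$ ($s\in\NN^n$), almost all zero, such that
\begin{equation}\label{law}
F\circ\gamma=J_\gamma^{\,r}\sum_sF_sL_\gamma^s\qquad(\gamma\in\Gamma).
\end{equation}
It is {\em modular} if $F\circ\gamma=J_\gamma^{\,r}F$. A weight
$(k,\ldots,k)$ is called {\em parallel} and is identified with the integer
$k$.

\medskip

The finite sums of quasi-modular forms make up $\YY(K)$. Differentiating
(\ref{law}) shows that $D_i$ preserves this ring and adds $2_i$ to weights.
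Let $\TT\subset\YY(K)$ be the graded ring of modular forms of parallel weight.
The only result quoted in the proof of Theorem \ref{main} is the following
classical one (\cite{BB}, \cite[Chapter II]{Ge}).

\begin{quote}
The ring $\TT$ is graded by $\NN$, with $\CC$ in weight $0$, and has
transcendence degree $n+1$. The space $\Gamma\backslash\HH^n$ is an algebraic
variety of dimension $n$, on which quotients of forms of equal parallel weight
are rational functions.
\end{quote}

In particular the forms $x_0,\ldots,x_n$ exist, and the $k_j$ are positive. A
polynomial in the $x_j$ is {\em isobaric} if all its monomials have the same
weight.

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
{\bf (1).} {\em $\kappa$ is a non-zero modular form.} The rational functions
$f_j=x_j^{k_0}/x_0^{k_j}$ ($1\le j\le n$) are algebraically independent, so
$df_1\wedge\cdots\wedge df_n\neq0$. Column operations on $\Omega$ give
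\[
k_0^{n-1}\kappa=x_0\cdots x_n\,\det(D_if_j/f_j)_{1\le i,j\le n}\neq0 .
\]
As $f_j$ is $\Gamma$-invariant, $D_if_j/f_j$ transforms with weight $2_i$.
Hence $\kappa$ is modular of parallel weight $k_0+\cdots+k_n+2$.

\medskip

Now let $\PP$ be a stable prime ideal containing a modular form $F\neq0$, of
weight $r$.

\medskip

\noindent{\bf (2).} {\em $\PP$ contains a non-zero isobaric polynomial in
$x_0,\ldots,x_n$.} For each $i$ choose $j$ with $D_if_j\ne0$. Then
\[
B_i=x_0x_j\,D_if_j/f_j=k_0x_0D_ix_j-k_jx_jD_ix_0
\]
is a non-zero modular form whose weight is $2_i$ plus a parallel weight. With
$m=\max r_i$, the form $G=F^2\prod_iB_i^{m-r_i}\in\PP$ is therefore non-zero
and of parallel weight. It is algebraic over $\CC[x_0,\ldots,x_n]$, and the
constant term $A$ of an equation of least degree is a non-zero element of
$G\TT$. Since the ideal $G\TT$ is graded, the isobaric components of $A$ lie in
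$G\TT\subset\PP$.

\medskip

\noindent{\bf (3).} Among the non-zero isobaric polynomials in $\PP$, take $R$
of least weight $w$. Let $\nabla R$ be the column of its partial derivatives
$\partial R/\partial x_j$. Euler's identity and the chain rule say that
\[
\Omega\,\nabla R={}^t(wR,\,D_1R,\ldots,D_nR).
\]
The right-hand side has entries in $\PP$, and $\Omega$ has entries in
$\YY(K)$. Multiplying by the adjugate of $\Omega$, we get
\[
\kappa\,\frac{\partial R}{\partial x_j}\in\PP\qquad(0\le j\le n).
\]
As $\PP$ is proper, $R$ is not constant, so some $\partial R/\partial x_j$ is
non-zero. This derivative is isobaric of weight $w-k_j<w$, and so is not in
$\PP$. Since $\PP$ is prime, $\kappa\in\PP$.\hfill$\square$

\section{The Ramanujan property for modular forms.}\label{modular}

In this section $K=\QQ(\sqrt5)$.

\subsection{Generators and derivations.}

Gundlach's structure theorem (\cite{Gu}, \cite{Mu}; see also
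\cite[Theorems 1.39, 1.40]{Br}) gives forms
$\varphi_2,\chi_5,\chi_6,\chi_{15}$, indexed by their weights, with
\[
\TT=\TT^*\oplus\chi_{15}\TT^*,\qquad
\TT^*=\CC[\varphi_2,\chi_5,\chi_6],\qquad \chi_{15}^2\in\TT^*.
\]
The first three are algebraically independent, and we take them as
$x_0,x_1,x_2$. Exchanging $z_1$ and $z_2$ changes the sign of $\chi_5$ and
fixes the other generators. So the exchange acts on forms of weight $k$ by
$(-1)^k$ in $\TT^*$, and by $(-1)^{k+1}$ in $\chi_{15}\TT^*$. In $\Omega$ it
swaps two rows and changes the sign of one column. Thus $\kappa$ is symmetric
of weight $15$, and $\kappa\in\CC^\times\chi_{15}$.

For modular forms $G,H$ of weights $(g_1,g_2)$ and $(h_1,h_2)$, the Rankin
bracket $[G,H]_i=g_iG\,D_iH-h_iH\,D_iG$ is modular of weight
$(g_1+h_1,g_2+h_2)+2_i$. Read the index $j$ modulo $3$. Up to sign, Pellarin's
family $\DD$ consists of the six derivations of $\TT$ given on modular forms by
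\[
t_jX=[X,[x_{j+1},x_{j+2}]_2]_1,\qquad t_j'X=[X,[x_{j+1},x_{j+2}]_1]_2 .
\]
Up to constant factors, his family $\DD^*$ consists of the three derivations
\[
\theta_j=-(t_j+t_j')/w_j,\qquad w_j=k_{j+1}+k_{j+2}.
\]
The derivation $\theta_j$ raises weights by $w_j+2=15-k_j$, and it commutes
with the exchange of $z_1,z_2$ up to the sign $(-1)^{w_j}$. It therefore
preserves $\TT^*$. The next statement contains
\cite[Th\'eor\`emes 5 and 6]{Pe}.

\begin{Theorem}\label{aux}
Every non-zero $\DD^*$-stable prime ideal of $\TT^*$ contains $\chi_{15}^2$.
Every non-zero $\DD^*$-stable prime ideal of $\TT$, and in particular every
non-zero $\DD$-stable one, contains $\chi_{15}$.
\end{Theorem}

\subsection{Proof of Theorem \ref{aux}.}

Let $u_0,u_1,u_2$ be the rows of $\Omega$, written as columns, and let
$E=\sum_jk_jx_j\,\partial/\partial x_j$ be the Euler derivation of $\TT^*$.
The matrix $M=(\theta_jx_l)_{j,l}$ has entries in $\TT^*$. For $R\in\TT^*$,
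the column $\theta R=(\theta_jR)_j$ equals $M\nabla R$, and
$ER=u_0\cdot\nabla R$.

\begin{Lemma}\label{identities}
There are a non-zero isobaric $\omega\in\TT^*$ and a column $v\in(\TT^*)^3$
such that, for all $R\in\TT^*$,
\[
\omega\,ER=-u_0\cdot\theta R,\qquad
\kappa^2\,\nabla R=M\,\theta R-v\,ER .
\]
\end{Lemma}

\noindent{\bf Proof.} For $i=1,2$ the vector product $b_i=u_0\times u_i$ has
components $b_{i,j}=[x_{j+1},x_{j+2}]_i$. The definition of $\theta_j$ thus
reads
\[
M=b_2\,{}^tu_1+b_1\,{}^tu_2-a\,{}^tu_0,\qquad
a_j=(D_1b_{2,j}+D_2b_{1,j})/w_j .
\]
We have $u_0\cdot b_i=u_i\cdot b_i=0$ and
$u_2\cdot b_1=-u_1\cdot b_2=\kappa$. Setting $\omega=u_0\cdot a$, we find
\[
{}^tu_0\,M=-\omega\,{}^tu_0,\qquad Mb_1=\kappa b_1,\qquad Mb_2=-\kappa b_2 .
\]
Since $\kappa\ne0$, the vectors $b_1,b_2$ span the kernel of ${}^tu_0$ over the
field of meromorphic functions. Hence $M^2-\kappa^2I=v\,{}^tu_0$ for some
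column $v$. If $y$ is $\omega$ or an entry of $v$, then $yx_0$ and $yx_1$ lie
in the polynomial ring $\TT^*$, where $x_0,x_1$ are coprime; so $y\in\TT^*$.
Applying ${}^tu_0M$ and $M^2$ to $\nabla R$ gives the two identities. The
first shows that $\omega$ is isobaric of weight $15$.

It remains to see that $\omega\neq0$. Put $\nu,\nu'=(5\pm\sqrt5)/10$ and
$q=e^{2\pi{\rm i}(\nu z_1+\nu'z_2)}$, and let $q'$ be obtained from $q$ by
exchanging $z_1,z_2$. Up to normalization, the classical Fourier expansions
(\cite{Gu}, \cite{Mu}) begin
\[
\varphi_2=1+\cdots,\qquad\chi_5=q-q'+\cdots,\qquad\chi_6=q+q'+\cdots,
\]
where the dots stand for terms whose exponents have larger trace. Writing
$G,H,g,h$ for $x_{j+1},x_{j+2},k_{j+1},k_{j+2}$, we have
\[
w_ja_j=2gG\,D_1D_2H-2hH\,D_1D_2G+(g-h)(D_1G\,D_2H+D_2G\,D_1H).
\]
So $\omega=\sum_jk_jx_ja_j$ is trilinear in $(x_0,x_1,x_2)$, and its
coefficient of $q^2$ is found by substituting $(1,q,q)$. This coefficient is
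\[
4\nu\nu'\Big(-\frac2{11}-\frac58+\frac67\Big)=\frac{31}{770},
\]
which is not zero.\hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{aux}.} Let $\mathcal P$ be a non-zero
$\DD^*$-stable prime ideal of $\TT^*$. By the first identity of Lemma
\ref{identities}, either $\omega\in\mathcal P$ or
$E\mathcal P\subset\mathcal P$. In the second case $\mathcal P$ contains the
isobaric components of its elements, because these are eigenvectors of $E$ for
distinct eigenvalues. In both cases $\mathcal P$ contains a non-zero isobaric
polynomial; let $R$ be one of least weight. As $ER$ is a multiple of $R$, the
second identity gives $\kappa^2\,\partial R/\partial x_j\in\mathcal P$ for all
$j$. As in step (3) above, $\kappa^2\in\mathcal P$.

Let $\mathcal Q$ be a $\DD^*$-stable prime ideal of $\TT$ containing
$A+B\chi_{15}\neq0$, with $A,B\in\TT^*$. Then $\mathcal Q\cap\TT^*$ is a
$\DD^*$-stable prime ideal containing $A^2-B^2\chi_{15}^2\ne0$. Hence
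$\chi_{15}^2\in\mathcal Q$, and $\chi_{15}\in\mathcal Q$.\hfill$\square$

\section{A more precise result.}\label{precise}

We return to an arbitrary $K$ of degree $n>1$. Theorem \ref{full} follows at
once from Theorem \ref{main} and the next proposition.

\begin{Proposition}\label{wronskian}
Every non-zero stable ideal $\mathcal I$ of $\YY(K)$ contains a non-zero
modular form.
\end{Proposition}

The form will be a Wronskian. In one variable, Wronskians of vector-valued
modular forms were studied by Mason \cite{Ma}, and Pellarin applied them to
quasi-modular forms to bound orders of vanishing \cite[\S2]{PeE}. Using one to
produce an element of a differential ideal is an idea from Picard--Vessiot
theory (cf.\ \cite[Chapter 1]{PS}). We quote two further facts.

\begin{itemize}
\item[(a)] The weight of a non-zero Hilbert modular form lies in $\NN^n$, and
the forms of weight $0$ are constant \cite[Chapter I, \S6]{Ge}.
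\item[(b)] Since $\OO_K$ has infinitely many units, $\SL_2(\OO_K)$ is generated
by elementary matrices (Vaserstein \cite{Va}).
\end{itemize}

We work in the ring of functions $\YY(K)[z]=\YY(K)[z_1,\ldots,z_n]$. It is a
polynomial ring over $\YY(K)$, because the elements of $\YY(K)$ are invariant
under translation by $\OO_K$, which is Zariski dense in $\CC^n$.

\medskip

\noindent{\bf Proof of Proposition \ref{wronskian}.} Take $f\neq0$ in
$\mathcal I$, and let $V$ be the complex span of the functions $f\circ\gamma$,
$\gamma\in\Gamma$. Write $f$ as a sum of quasi-modular forms and apply
(\ref{law}) to each of them. By Lemma \ref{coefficients} of the appendix, each
non-zero $F_s$ lies in $\YY(K)$, and the accompanying factor
$J_\gamma^{\,r}L_\gamma^s=c^s(cz+d)^{r-s}$ is a polynomial in $z$ of bounded
degree. So $V$ is a finite-dimensional subspace of $\YY(K)[z]$.

Translations act unipotently on $V$, since $v(z+b)-v(z)$ has lower degree in
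$z$ than $v$. Every elementary matrix is conjugate in $\Gamma$ to a
translation. By (b), all of $\Gamma$ acts on $V$ with determinant $1$.

Choose a basis $v_1=f,v_2,\ldots,v_N$ of $V$, and consider the determinants
\[
W=\det(D^{\alpha_i}v_l)_{1\le i,l\le N},\qquad
\alpha_1,\ldots,\alpha_N\in\NN^n .
\]
They are not all zero. Indeed, at any point the vectors
$(D^\alpha v_1,\ldots,D^\alpha v_N)$ span $\CC^N$, because a non-zero element
of $V$ has a non-zero Taylor series. Choose $W\neq0$ of least total order
$\sum_i|\alpha_i|$, and put $m=\sum_i\alpha_i\in\NN^n$.

By the chain rule,
\[
D^\alpha(v\circ\gamma)=J_\gamma^{-2\alpha}\,(D^\alpha v)\circ\gamma
+\sum_{|\beta|<|\alpha|}h_{\alpha,\beta,\gamma}\,(D^\beta v)\circ\gamma,
\]
with functions $h_{\alpha,\beta,\gamma}$ independent of $v$. Therefore
\[
W=\det\big(D^{\alpha_i}(v_l\circ\gamma)\big)=J_\gamma^{-2m}\,W\circ\gamma .
\]
The first equality holds because $\gamma$ has determinant $1$ on $V$. The
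second holds by multilinearity in the rows, since the determinants of smaller
total order vanish identically. Thus $W$ is modular of weight $2m$.

Expanding along the first column gives $W=\sum_iC_i\,D^{\alpha_i}f$ with
$C_i\in\YY(K)[z]$. Here $W\in\YY(K)$ and $D^{\alpha_i}f\in\mathcal I$.
Comparing the terms of degree $0$ in $z$, we obtain
$W\in\mathcal I$.\hfill$\square$

\medskip

\noindent{\bf Proof of Theorem \ref{principal}.} Let $(f)$ be stable, with
$f\neq0$. By Proposition \ref{wronskian}, some multiple $W=fg$ is a non-zero
modular form, say of weight $r$. In the notation of Lemma \ref{coefficients},
$P_fP_g=W\,U^r$. Over an integral domain a divisor of a monomial is a monomial,
so $P_f$ is a monomial in $U$ alone, and $f$ is modular. All the derivatives of
$f$ are holomorphic multiples of $f$, so a zero of $f$ would have infinite
order. Hence $f$ has no zero, and $1/f$ is a modular form too. By (a), $f$ has
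weight $0$ and is constant.\hfill$\square$

\section{Appendix.}

The following is the usual cocycle computation for quasi-modular forms; compare
\cite[Lemme 10]{Pe}. Let $U$ and $X$ be two $n$-tuples of indeterminates.

\begin{Lemma}\label{coefficients}
In {\rm(\ref{law})}, the function $F_s$ is quasi-modular of weight $r-2s$, and
it vanishes unless $r-2s\in\NN^n$. For each $f\in\YY(K)$ there is a unique
polynomial $P_f(U,X)$ with holomorphic coefficients such that
$f\circ\gamma=P_f(J_\gamma,L_\gamma)$ for all $\gamma\in\Gamma$. In particular
$P_{fg}=P_fP_g$.
\end{Lemma}

\noindent{\bf Proof.} For fixed $z$, the points $(J_\gamma(z),L_\gamma(z))$ are
Zariski dense in $\CC^{2n}$. Indeed, $(c,1+bc)$ is the bottom row of an element
of $\Gamma$ for all $b,c\in\OO_K$, and the resulting map
$(b,c)\mapsto(J_\gamma(z),L_\gamma(z))$ extends to a birational map of
$\CC^{2n}$.

Compute $F(\gamma\delta z)$ from (\ref{law}) in two ways, using
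\[
J_{\gamma\delta}=(J_\gamma\circ\delta)\,J_\delta,\qquad
L_{\gamma\delta}=J_\delta^{-2}\,(L_\gamma\circ\delta)+L_\delta
\]
(componentwise). Letting $\gamma$ vary, density gives the polynomial identity
\[
\sum_s(F_s\circ\delta)\,X^s
=J_\delta^{\,r}\sum_tF_t\,(J_\delta^{-2}X+L_\delta)^t .
\]
Its coefficient of $X^s$ is
\[
F_s\circ\delta=J_\delta^{\,r-2s}\sum_{t\ge s}\binom ts F_t\,L_\delta^{t-s},
\]
so $F_s$ is quasi-modular of weight $r-2s$. If $F_s\neq0$, take a maximal
$t\ge s$ with $F_t\neq0$. The same formula shows that $F_t$ is modular. By (a),
$r-2t\in\NN^n$, and so $r-2s\in\NN^n$.

In particular $U^r\sum_sF_sX^s$ is a polynomial. This gives the existence of
$P_f$ by linearity, and its uniqueness follows from density.\hfill$\square$

\end{document}
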